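# The exact discrepancy of the spherical ensemble: sharp constant, Gumbel law and tail asymptotics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alishahi and Zamani proved that the spherical cap discrepancy $D_n$ of the $n$-point spherical ensemble is $O(n^{1/4}\sqrt{\log n})$ with high probability. We prove that $D_n/(n^{1/4}\sqrt{\log n})$ converges to $(3/(2\sqrt\pi))^{1/2}$, and that $\sqrt{\pi/n}\,D_n^2-\frac32\log n-2\log\log n$ converges to a Gumbel law. We also find the asymptotics of the upper tail throughout the range of polynomially small probabilities. All of this is proved more generally for the projective ensemble on $\mathbb{CP}^d$, for every $d\ge1$.

## 1. Introduction

The spherical ensemble consists of the eigenvalues of $A^{-1}B$, mapped to $\mathbb S^2$ by stereographic projection. Here $A,B$ are independent $n\times n$ matrices with i.i.d. standard complex Gaussian entries. It is a determinantal process [Kr]. Its discrepancy is
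$$D_n=\sup_{C}\Big|\#\{\text{points in }C\}-\frac{n|C|}{4\pi}\Big|,$$
where $C$ ranges over all spherical caps.

### 1.1 Previous results

Alishahi and Zamani [AZ, Theorem 1.1] proved that, for every $\beta>0$,
$$D_n=O_\beta\big(n^{1/4}\sqrt{\log n}\big)\quad\text{with probability at least }1-n^{-\beta}.\tag{1.1}$$
This matches Beck's upper bound for optimal configurations [B2]. Beltrán, Etayo, Gigante, López-Gómez and Matzke [BEGLM] recently extended (1.1) to the $N$-point projective ensemble on $\mathbb{CP}^d$, obtaining $O((N^{1-1/(2d)}\log N)^{1/2})$.

These are upper bounds with unspecified constants. The only lower bounds I know of in the literature are those valid for every configuration: $cn^{1/4}$ on the sphere, due to Beck [B1], and its projective analogue, due to Skriganov (see [BEGLM]). They leave a gap of $\sqrt{\log n}$. For a single disc, or for concentric discs, Fenzl and Lambert [FL] obtained precise deviations and functional limit theorems for rotation-invariant determinantal processes.

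### 1.2 New results

We close this gap for the spherical and projective ensembles, and determine the limit law of the discrepancy.

The answer involves a constant of Pickands type. Fix $d\ge1$ and put $m=2d+1$. On $\mathbb R^m=\mathbb R\times\mathbb R^{2d}$ define the norm
$$\|h\|=\int_{\mathbb S^{2d-1}}|h_0+h'\cdot\omega|\,d\omega,\qquad h=(h_0,h'),$$
where $d\omega$ is the uniform probability measure. The Euclidean norm is written $|h|$. Let $W$ be the continuous centred Gaussian field with $W(0)=0$ and $\mathbb E(W(h)-W(v))^2=\|h-v\|$. Set
$$Z(h)=W(h)-\tfrac12\|h\|,\qquad H_d=\mathbb E\left[\frac{\sup_h e^{Z(h)}}{\int_{\mathbb R^m}e^{Z(h)}\,dh}\right].$$
We will show that $0<H_d<\infty$.

**Theorem 1.** *For the spherical ensemble the following hold as $n\to\infty$.*

*(a) In probability, and in $L^q$ for every $q<\infty$,*
$$\frac{D_n}{n^{1/4}\sqrt{\log n}}\longrightarrow\sqrt{\frac{3}{2\sqrt\pi}}=0.9199\ldots$$

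*(b) For every $x\in\mathbb R$,*
$$\mathbb P\Big(\sqrt{\tfrac\pi n}\,D_n^2-\tfrac32\log n-2\log\log n\le x\Big)\longrightarrow\exp\big(-36\sqrt2\,\pi^{5/2}H_1\,e^{-x}\big).$$

*(c) For every $\beta>0$,*
$$\mathbb P\Big(D_n>\sqrt{\tfrac{3+2\beta}{2\sqrt\pi}}\;n^{1/4}\sqrt{\log n}\Big)\sim4\sqrt2\,\pi^{5/2}H_1\,(3+2\beta)^2\,\frac{(\log n)^2}{n^{\beta}}.$$

Thus the logarithm in (1.1) cannot be removed, and the infimum of the constants admissible in (1.1) for large $n$ is $\sqrt{(3+2\beta)/(2\sqrt\pi)}$. We do not evaluate $H_d$ in closed form. We also do not address whether optimal deterministic configurations need the logarithm.

Theorem 1 follows from one uniform estimate, valid in every dimension. Let $M=\mathbb{CP}^d$, with the Fubini–Study distance $\rho(x,y)=\arccos|\langle x,y\rangle|\in[0,\pi/2]$, computed from unit representatives. Its Riemannian volume is $\pi^d/d!$. Let $\mu$ be the normalized volume, so that a closed ball has measure $\mu(B(o,r))=\sin^{2d}r$.

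The *projective ensemble* of degree $L$ [BE] is the determinantal process $\{x_1,\dots,x_N\}$ on $(M,\mu)$ with the projection kernel
$$K(x,y)=N\langle x,y\rangle^L,\qquad N=\binom{L+d}{d}.$$
For $d=1$, the space $M$ is a round sphere of radius $1/2$, and this is the spherical ensemble with $n=N=L+1$. Let
$$D=\sup_{o,r}\big|\#\{j:x_j\in B(o,r)\}-N\sin^{2d}r\big|.$$
Put $\chi_1=1$ and $\chi_d=2$ for $d\ge2$, and define
$$A_*=\sqrt{2d}\Big(1-\frac1{2d}\Big)^{d-1/2},\qquad \sigma^2=\frac{NA_*}{2\sqrt{\pi L}},\qquad a_d=\chi_d\frac{\pi^d(2\sqrt\pi)^m}{d!\,\sqrt{2d}},$$
$$\Lambda_L(u)=a_d\,L^{m/2}\,u^{4d}\,e^{-u^2/2}.$$

**Theorem 2.** *Fix $d\ge1$ and $C_0>0$. As $L\to\infty$, uniformly for $1\le u\le C_0\sqrt{\log L}$,*
$$\mathbb P(D>\sigma u)=(1+o(1))\big(1-e^{-H_d\Lambda_L(u)}\big).$$

Taking $u^2=m\log L+4d\log\log L+2x+o(1)$ gives
$$\mathbb P\Big(\frac{D^2}{2\sigma^2}-\frac m2\log L-2d\log\log L\le x\Big)\longrightarrow\exp\big(-m^{2d}a_dH_d\,e^{-x}\big).$$
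In particular, $D/(\sigma\sqrt{\log L})\to\sqrt m$ in probability. Taking $u^2=(m+2\beta)\log L+o(1)$ gives
$$\mathbb P(D>\sigma u)\sim a_dH_d\big((m+2\beta)\log L\big)^{2d}L^{-\beta}.$$
Since $\beta$ is arbitrary and $D\le N$, the convergence in probability also holds in every $L^q$. For $d=1$ we have $\sigma^2=\frac{\sqrt n}{2\sqrt\pi}(1+O(1/n))$ and $a_1=4\sqrt2\,\pi^{5/2}$. So Theorem 2 implies Theorem 1.

### 1.3 Method and credit

We approximate the complex Laplace transform of the ball counts by a Gaussian one, with small relative error (§2). Together with covariance estimates (§3), this describes the counts near several simultaneous high values (§4). We then sample the space of balls by an independent Poisson process and compute all factorial moments of the number of high local maxima (§§5–6). Chaining removes the sampling (§7).

Lemma 3 is a version of the commutator estimates of Breuer and Duits [BD]. The local analysis of high maxima goes back to Pickands [P]. The change-of-measure viewpoint and the form of $H_d$ come from Siegmund–Yakir [SY] and Dieker–Yakir [DY]. The use of band-limited test functions in local limit theorems is classical [Br, Chapter 10].

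We use the Mecke formula [LP, Theorem 4.4]. For a Poisson process $\Pi$ with diffuse intensity $\nu$ and a measurable $G\ge0$, it states that
$$\mathbb E\sum_{t_1,\dots,t_k\in\Pi\ \text{distinct}}G(t_1,\dots,t_k;\Pi)=\int\mathbb E\,G\big(t_1,\dots,t_k;\Pi\cup\{t_1,\dots,t_k\}\big)\,d\nu^{\otimes k}.$$

## 2. The Laplace transform

For bounded measurable $f,g:M\to\mathbb C$ put
$$X(f)=\sum_jf(x_j)-N\int f\,d\mu,\qquad\mathsf C(f,g)=\mathbb E[X(f)X(g)],\qquad V(f)=\mathsf C(f,\bar f).$$
Identify functions with multiplication operators on $L^2(\mu)$, and let $Q=I-K$. The standard formulas for projection determinantal processes read
$$\mathbb E\,e^{\sum_j f(x_j)}=\det\big(Ke^fK|_{\operatorname{ran}K}\big),\qquad\mathsf C(f,g)=\operatorname{tr}(KfQgK).$$
In particular $V(f)=\|KfQ\|_{HS}^2=\|QfK\|_{HS}^2$.

**Lemma 3.** *If $f$ is complex-valued and $\|f\|_\infty\le1/4$, then*
$$\mathbb Ee^{X(f)}=\exp\Big(\tfrac12\mathsf C(f,f)+O\big(\|f\|_\infty V(f)\big)\Big),$$
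*with an absolute implied constant.*

*Proof.* For $0\le\tau\le1$ let $\Theta=e^{\tau f}$. Since $\|\Theta-I\|\le2\|f\|_\infty\le1/2$, the operator $K\Theta K$ is invertible on $\operatorname{ran}K$. Let $G=KGK$ be its inverse there, extended by zero. Let $\psi(\tau)$ be the continuous logarithm of $\mathbb Ee^{\tau X(f)}$ with $\psi(0)=0$. Then $\psi'(0)=0$, and differentiating the determinant twice gives
$$\psi''(\tau)=\operatorname{tr}(Gf^2\Theta)-\operatorname{tr}(Gf\Theta Gf\Theta)=\operatorname{tr}(Gf\,\Xi\,f),\qquad\Xi=\Theta-\Theta G\Theta.$$
Since $G\Theta K=K\Theta G=K$, we have $\Xi K=K\Xi=0$. Thus $\Xi=Q\Xi Q$, and
$$\psi''(\tau)=\operatorname{tr}\big(G\,(KfQ)\,\Xi\,(QfK)\big).$$
Both $\|G-K\|$ and $\|\Xi-Q\|$ are $O(\|f\|_\infty)$. Hence $\psi''(\tau)=\mathsf C(f,f)+O(\|f\|_\infty V(f))$. Integrate twice. ∎

## 3. The field of ball counts

### 3.1 Notation

Until the last paragraph of §7, we let $L\to\infty$ along a subsequence, and assume that $u=u_L\in[1,C_0\sqrt{\log L}]$ satisfies
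$$\Lambda:=\Lambda_L(u)\longrightarrow\Lambda_\infty\in[0,\infty).\tag{3.1}$$
This forces $u^2\ge\log L$ for large $L$. All estimates are for large $L$. Positive constants $c,C$ may depend on $d$, $C_0$ and parameters declared fixed. Put
$$\lambda=\frac u\sigma,\qquad\varepsilon=\frac1{2\sqrt{\pi L}\,u^2}.$$
Then $\lambda^2NA_*\varepsilon=1$ and $\lambda\le L^{-1/5}$.

In geodesic polar coordinates, $d\mu=A(r)\,dr\,d\omega$ with $A(r)=2d\sin^{2d-1}r\cos r$. This function has its unique maximum $A_*$ at the radius $r_*$ with $\cos^2r_*=1/(2d)$. For $w=A/A_*$ we have
$$w(r)=1-2d(r-r_*)^2+O(|r-r_*|^3),\qquad1-w(r)\ge c(r-r_*)^2.\tag{3.2}$$

Let $T$ be the set of triples $t=(o,r,\pm)$ with $o\in M$ and $r\in[0,\pi/2]$. **When $d=1$ we allow only the sign $+$.** Thus $T$ has $\chi_d$ sheets, each of dimension $m$. Put
$$B_t=B(o,r),\qquad f_t=\pm\lambda1_{B_t},\qquad Y_t=X(f_t).$$
Then $\lambda D=\sup_TY$. For $d=1$ this holds because $X(1)=0$, and the complement of a proper closed cap is an increasing union of closed caps. Therefore
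$$\{D>\sigma u\}=\{\sup\nolimits_TY>u^2\}.$$

Give each sheet the product Riemannian distance $\delta$ and volume $dt$, and put $\delta=\infty$ between different sheets. Define an isometric involution $t\mapsto t^*$ as follows. For $d\ge2$ it changes the sign. For $d=1$ it replaces $o$ by its antipode and $r$ by $\pi/2-r$. In both cases $Y_{t^*}=-Y_t$ almost surely. Define the pseudometric
$$\bar\delta(s,t)=\min\big(\delta(s,t),\delta(s^*,t)\big).$$

We use two windows of radii:
$$T_0=\{t:|r-r_*|\le u^{-2/3}\}\ \subset\ T_1=\big\{t:|r-r_*|\le\tfrac12\min(r_*,\tfrac\pi2-r_*)\big\}.$$
For $t\in T_1$ and small $h\in\mathbb R^m$, write $\exp_t h=(\exp_oh',r+h_0,\pm)$, using any orthonormal frame at $o$. Put $t[h]=\exp_t(\varepsilon h)$.

Finally, let
$$p(t)=\frac1{\sqrt{2\pi}\,u}\exp\Big(-u^2+\tfrac12u^2w(r)\Big).$$
By (3.2) and Laplace's method,
$$\varepsilon^{-m}\int_{T_0}p(t)\,dt\sim\varepsilon^{-m}\,\chi_d\frac{\pi^d}{d!}\cdot\frac{e^{-u^2/2}}{\sqrt{2\pi}\,u}\cdot\frac{\sqrt{\pi/d}}u=\Lambda.\tag{3.3}$$
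Also by (3.2),
$$\varepsilon^{-m}\sup_Tp\le Cu\Lambda,\qquad\varepsilon^{-m}\sup_{T\setminus T_0}u\,p\le Cu^2e^{-cu^{2/3}}\Lambda=o(\Lambda).\tag{3.4}$$

### 3.2 Covariance estimates

**Lemma 4.** *The following estimates hold uniformly.*

*(a) For $t\in T$: $\ V(f_t)=u^2w(r)+O(u^2L^{-1/2})$.*

*(b) For $s,t$ on the same sheet: $\ V(f_s-f_t)+|\mathsf C(f_t,f_s-f_t)|\le C\delta(s,t)/\varepsilon$.*

*(c) For $t\in T_0$ and fixed $h,v\in\mathbb R^m$: $\ V(f_{t[h]}-f_{t[v]})\to\|h-v\|$.*

*(d) For $s,t\in T_1$: $\ |\mathsf C(f_s,f_t)|\le Cu^2\big(\sqrt L\,\bar\delta(s,t)\big)^{-1/2}$.*

*(e) For $s,t\in T_1$: $\ V(f_s-f_t)\ge c_1\min\big(\delta(s,t)/\varepsilon,\,u^2\big)$, with a constant $c_1>0$.*

*Proof.* Let $(x,y)$ be a random pair with law $N\cos^{2L}\rho(x,y)\,d\mu(x)\,d\mu(y)$. Both marginals are $\mu$, and
$$\mathsf C(f,g)=N\int fg\,d\mu-N\,\mathbb E[f(x)g(y)]=\tfrac N2\,\mathbb E\big[(f(x)-f(y))(g(x)-g(y))\big].\tag{3.5}$$
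Write $y=\exp_x(S\zeta)$. Here $\zeta$ is a uniform unit tangent vector at $x$, the distance $S$ is independent of $(x,\zeta)$, and $\sin^2S$ has the Beta$(d,L+1)$ law.

For a given centre $o$, let $\zeta_1$ be the component of $\zeta$ along $\nabla\rho(o,\cdot)$. Then $x$, $S$ and $\zeta_1$ are independent. The beta integral gives $\mathbb ES^q=O(L^{-q/2})$ for each $q>0$, and
$$\mathbb ES=\frac{\Gamma(d+\frac12)}{\Gamma(d)\sqrt L}\big(1+O(1/L)\big),\qquad\mathbb E\zeta_1^+=\frac{\Gamma(d)}{2\sqrt\pi\,\Gamma(d+\frac12)}.\tag{3.6}$$
Moreover $LS^2$ converges in law to Gamma$(d)$, so $\sqrt L\,S\zeta_1$ converges in law to a normal variable of mean $0$ and variance $1/2$.

If $\rho(o,x)$ stays in a compact subset of $(0,\pi/2)$, then $\rho(o,y)=\rho(o,x)+S\zeta_1+O(S^2)$. So, conditionally on such an $x$ and uniformly in it,
$$\sqrt L\,\big(\rho(o,y)-\rho(o,x)\big)\Longrightarrow\mathrm{Normal}(0,\tfrac12).\tag{3.7}$$

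For $\tau$ in a compact subset of $(0,\pi/2)$, the first variation formula gives $\rho(\exp_oh',\exp_o\tau\omega)=\tau-h'\cdot\omega+O(|h'|^2)$. Integrating in polar coordinates, we get for $t\in T_1$ and small $h,v$
$$\mu\big(B_{\exp_th}\,\triangle\,B_{\exp_tv}\big)=A(r)\|h-v\|+O(|h|^2+|v|^2).\tag{3.8}$$
Let $\Sigma_t(b)=\{x:|\rho(o,x)-r|\le b\}$. This shell has measure at most $2A_*b$.

**(a)** By (3.5), $V(1_{B_t})=N\,\mathbb P(x\in B_t,\ y\notin B_t)$. The event here requires $r-S\le\rho(o,x)\le r$. The function $F=\sin^2\rho(o,\cdot)$ is smooth on all of $M$, and for such $x$,
$$F(y)=F(x)+S\zeta_1\sin2r+O(S^2).$$
Also $\sin^2((r-S)^+)=\sin^2r-S\sin2r+O(S^2)$. Hence, given $(S,\zeta_1)$, the event coincides with
$$\sin^2r-S\zeta_1^+\sin2r<F(x)\le\sin^2r,$$
unless $F(x)$ lies within $O(S^2)$ of the left endpoint. That endpoint is at least $-O(S^2)$, and $\mathbb P(F(x)\le z)=z^d$ on $[0,1]$. So the conditional probability is $A(r)S\zeta_1^++O(S^2)$, uniformly in $r$. By (3.6),
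$$V(1_{B_t})=\frac{NA(r)}{2\sqrt{\pi L}}+O(N/L).$$
Multiply by $\lambda^2$.

**(b)** By (3.5), $|\mathsf C(f,g)|\le2N\|f\|_\infty\|g\|_{L^1}$. Now use $B_s\triangle B_t\subset\Sigma_t(2\delta(s,t))$ and $\lambda^2NA_*=1/\varepsilon$.

**(c)** The function $g=1_{B_{t[h]}}-1_{B_{t[v]}}$ is supported in $\Sigma=\Sigma_t(C\varepsilon)$. Since $\varepsilon\sqrt L\to0$, (3.7) gives $\sup_{x\in\Sigma}\mathbb P(y\in\Sigma\mid x)\to0$. By (3.5), $V(g)=(1+o(1))N\|g\|_{L^1}$. Apply (3.8), noting that $w(r)\to1$ on $T_0$.

**(d)** By (3.5),
$$|\mathsf C(f_s,f_t)|\le\lambda^2N\,\mathbb E\,\mu\big(\Sigma_s(S)\cap\Sigma_t(S)\big).$$
Since $\lambda^2N\asymp u^2\sqrt L$ and $\mathbb ES^{3/2}=O(L^{-3/4})$, it suffices to prove
$$\mu\big(\Sigma_s(b)\cap\Sigma_t(b)\big)\le Cb\sqrt{b/\bar\delta},\qquad\bar\delta=\bar\delta(s,t).\tag{3.9}$$
We may assume that the intersection is nonempty, and that $b\le c\bar\delta$ for a small constant $c$.

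Let $o',r'$ be the centre and radius of $s$, and put $\alpha=\rho(o,o')$. If $d=1$, replacing $s$ by $s^*$ does not change its shell, so we may assume $\alpha\le\pi/4$. Nonemptiness gives $|r-r'|\le\alpha+2b$. Thus $\bar\delta\le2\alpha+2b$, and $\alpha\ge\bar\delta/4$.

Choose coordinates with $o=[1:0]$ and $o'=[\cos\alpha:e_1\sin\alpha]$. Write $x=[\cos\tau:\omega\sin\tau]$, where $\omega$ is a unit vector in $\mathbb C^d$. Fix $\tau\in[r-b,r+b]$; it is bounded away from $0$ and $\pi/2$. If $x\in\Sigma_s(b)$, then
$$\big|\,|\cos\alpha\cos\tau+\omega_1\sin\alpha\sin\tau|-\cos r'\,\big|\le b.$$

If $d\ge2$, this confines $\omega_1$ to an annulus of width $O(b/\alpha)$. Every circle meets the unit disc in an arc of length at most $2\pi$, and $\omega_1$ has a bounded density on that disc. So these $\omega$ have measure $O(b/\alpha)$.

If $d=1$, the square of the inner modulus is a constant plus $\frac12\sin2\alpha\,\sin2\tau\,\operatorname{Re}\omega_1$. So $\operatorname{Re}\omega_1$ is confined to an interval of length $O(b/\alpha)$, and these $\omega$ have measure $O(\sqrt{b/\alpha})$.

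Integrating over $\tau$ proves (3.9).

**(e)** If $\bar\delta(s,t)\ge C_1L^{-1/2}$ for a sufficiently large constant $C_1$, then (a) and (d) give $V(f_s-f_t)\ge cu^2$.

Otherwise put $b=2C_1L^{-1/2}$. By (3.7), $\mathbb P(\rho(o,y)>r+b\mid x)\ge c$ for all $x\in\Sigma_t(b)$. By (3.5), every real $g$ supported in $B(o,r+b)$ therefore satisfies
$$V(g)\ge cN\int_{\Sigma_t(b)}g^2\,d\mu.$$
If $\delta(s,t)<C_1L^{-1/2}$, take $g=1_{B_s}-1_{B_t}$. The integral equals $\mu(B_s\triangle B_t)$, which is at least $c\,\delta(s,t)$ by (3.8). If $\delta(s^*,t)<C_1L^{-1/2}$, take $g=1_{B_{s^*}}+1_{B_t}$. The integral is then at least $\mu(B_t\cap\Sigma_t(b))\ge cL^{-1/2}$. In both cases $V(f_s-f_t)=\lambda^2V(g)$, and (e) follows. ∎

Fix $\gamma=\min(1/4,\,c_1/(16m))$ and put $R=L^{-1/2+\gamma}$. Since $u^2\ge\log L$,
$$(R/\varepsilon)^m\,e^{-c_1u^2/8}\to0.\tag{3.10}$$
Call $s,t$ *separated* if $\bar\delta(s,t)>R$. By Lemma 4(d),
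$$\mathsf C(f_s,f_t)=o(1)\quad\text{uniformly for }s,t\in T_1\text{ with }\bar\delta(s,t)\ge R/2.\tag{3.11}$$

## 4. Simultaneous high values

**Lemma 5.** *Fix $k\ge1$ and $z\in\mathbb R$. Let $t_1,\dots,t_k\in T_0$ be pairwise separated, and put*
$$\mathcal E=\{Y_{t_i}>u^2+z\text{ for all }i\},\qquad\mathbf p=\prod_ip(t_i).$$
*The following hold uniformly in the tuple.*

*(i) If $g$ is real, $\|g\|_\infty\le\lambda^{1/4}$ and $V(g)\le2u^2$, then*
$$\mathbb E\big[e^{X(g)}1_{\mathcal E}\big]\le C\,\mathbf p\,\exp\Big(\sum_i\mathsf C(f_{t_i},g)+\tfrac12V(g)\Big).$$

*(ii) For fixed finite sets $F_1,\dots,F_k\subset\mathbb R^m\setminus\{0\}$,*
$$\mathbf p^{-1}\,\mathbb P\big(\mathcal E,\ Y_{t_i[h]}<Y_{t_i}\text{ for all }i\text{ and }h\in F_i\big)\longrightarrow\prod_ie^{-z}\,\mathbb P(Z<0\text{ on }F_i).$$

*Proof.* It suffices to argue along an arbitrary sequence of tuples. Put $f=\sum_if_{t_i}$ and $U=(Y_{t_i}-u^2)_{i\le k}$. Let $\tilde{\mathbb P}$ be the probability measure with density proportional to $e^{X(f+g)}$.

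We apply Lemma 3 to functions with sup norm $O(\lambda^{1/4})$ and variance $O(u^2)$. Its error term is then $O(\lambda^{1/4}u^2)=o(1)$. Using also Lemma 4(a) and (3.11), we get for every event $\mathcal F$
$$\mathbb E[e^{X(g)}1_{\mathcal F}]=(1+o(1))\,\mathbf p\;e^{\mathsf C(f,g)+V(g)/2}\,(\sqrt{2\pi}\,u)^k\;\tilde{\mathbb E}\big[e^{-\sum_iU_i}1_{\mathcal F}\big].\tag{4.1}$$
For real $\psi$ with $\|\psi\|_\infty=O(\lambda)$ and $V(\psi)=O(u^2)$, Lemma 3 also gives
$$\tilde{\mathbb E}e^{\mathrm iX(\psi)}=\exp\big(\mathrm i\,\mathsf C(f+g,\psi)-\tfrac12V(\psi)+o(1)\big).\tag{4.2}$$
Moreover, uniformly in $\xi\in\mathbb R^k$,
$$V\Big(\sum_i\xi_if_{t_i}\Big)=(1+o(1))\,u^2|\xi|^2.\tag{4.3}$$

Define
$$\phi(y)=\prod_{i=1}^k\Big(\frac{\sin^2y_i}{y_i^2}+\frac{\sin^2(y_i-1)}{(y_i-1)^2}\Big),\qquad y\in\mathbb R^k.$$
This function is continuous and integrable, and its Fourier transform has compact support. Since $\phi(y)\ge c\prod_i(1+y_i^2)^{-1}$,
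$$e^{-\sum_iy_i}\,1\{y_i>z\text{ for all }i\}\le C\phi(y).\tag{4.4}$$

**(i)** Fourier inversion, (4.2) and (4.3) give
$$\tilde{\mathbb E}\phi(U)\le C\int_{\mathbb R^k} e^{-u^2|\xi|^2/4}\,d\xi\le Cu^{-k}.$$
Combine this with (4.1) and (4.4).

**(ii)** Take $g=0$. For $h\in F_i$ put $g_{i,h}=f_{t_i[h]}-f_{t_i}$, and let $\Delta=(X(g_{i,h}))_{i,h}$. Let $\mathbf Z=(Z_i(h))_{i,h}$, where the $Z_i$ are independent copies of $Z$. Lemma 4(a), Lemma 4(c), polarization and (3.11) give
$$\mathsf C(f_{t_j},g_{i,h})\to-\tfrac12\|h\|\,1_{i=j},\qquad\mathsf C(g_{i,h},g_{j,v})\to\operatorname{Cov}(W(h),W(v))\,1_{i=j}.$$
By the definition of $T_0$, we also have $\mathsf C(f,f_{t_i})-u^2=O(u^{2/3})=o(u)$.

Fix a real vector $\theta$, and apply (4.2) to $\psi=u^{-1}\sum_i\xi_if_{t_i}+\sum_{i,h}\theta_{i,h}g_{i,h}$. For each fixed $\xi$,
$$\tilde{\mathbb E}\,e^{\mathrm i\xi\cdot U/u+\mathrm i\theta\cdot\Delta}\longrightarrow e^{-|\xi|^2/2}\,\mathbb Ee^{\mathrm i\theta\cdot\mathbf Z}.$$
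For $|\xi|=O(u)$ the left side has modulus at most $Ce^{-|\xi|^2/8}$. This follows from (4.2), (4.3) and the inequality $V(\psi_1+\psi_2)\ge\frac12V(\psi_1)-V(\psi_2)$.

For fixed $a\in\mathbb R^k$, the function $\phi(y)e^{\mathrm ia\cdot y}$ also has compactly supported Fourier transform. Fourier inversion and dominated convergence therefore give
$$(\sqrt{2\pi}\,u)^k\,\tilde{\mathbb E}\big[\phi(U)e^{\mathrm ia\cdot U+\mathrm i\theta\cdot\Delta}\big]\longrightarrow\int\phi(y)e^{\mathrm ia\cdot y}\,dy\cdot\mathbb Ee^{\mathrm i\theta\cdot\mathbf Z}.$$
By Lévy's continuity theorem, the finite measures $(\sqrt{2\pi}\,u)^k\phi(y)\,\tilde{\mathbb P}(U\in dy,\Delta\in dy')$ converge weakly to $\phi(y)\,dy\otimes\mathbb P(\mathbf Z\in dy')$.

Integrate against these measures the function
$$\phi(y)^{-1}e^{-\sum_iy_i}\,1\{\text{all }y_i>z,\ \text{all }y'_{i,h}<0\}.$$
It is bounded by (4.4), and it is continuous almost everywhere for the limit measure. Together with (4.1), this proves (ii). ∎

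## 5. The constant $H_d$

The field $W$ exists: take white noise on $\mathbb R\times\mathbb S^{2d-1}$, and let $W(h)$ be its integral over the set of $(\tau,\omega)$ with $\tau$ between $0$ and $h_0+h'\cdot\omega$. Kolmogorov's criterion gives a continuous version.

By scaling, $\mathbb E\sup_{|h|\le2^j}|W(h)|=C2^{j/2}$. Markov's inequality and Borel–Cantelli then give $W(h)=o(|h|)$ almost surely as $|h|\to\infty$. So $Z$ tends to $-\infty$ linearly, and $0<\int e^Z<\infty$ almost surely.

Let $\mathcal P_\kappa$ be a Poisson process of intensity $\kappa>0$ on $\mathbb R^m$, independent of $Z$. Define
$$H(\kappa)=\kappa\,\mathbb P(Z<0\text{ on }\mathcal P_\kappa)=\kappa\,\mathbb E\,e^{-\kappa\operatorname{Leb}\{Z\ge0\}}.$$

**Lemma 6.** *We have $H(\kappa)>0$, and $H(\kappa)\uparrow H_d\in(0,\infty]$ as $\kappa\to\infty$.*

*Proof.* Put $Z^h(v)=Z(h+v)-Z(h)$. Under the probability measure $e^{Z(h)}d\mathbb P$, the field $Z$ keeps its covariance and has mean $\frac12\|h\|-\frac12\|v-h\|$ at $v$. Hence under this measure $Z^h$ has the original law of $Z$. Note also that
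$$\frac1{\int e^Z}=\frac{e^{Z^h(-h)}}{\int e^{Z^h}}.$$
Almost surely $Z$ has a unique maximizer on $\mathcal P_\kappa$. The Mecke formula now gives
$$\mathbb E\,\frac{\max_{\mathcal P_\kappa}e^Z}{\int e^Z}=\kappa\int\mathbb E\Big[\frac{e^{Z(h)}e^{-\kappa\operatorname{Leb}\{Z^h\ge0\}}}{\int e^Z}\Big]dh=\kappa\int\mathbb E\Big[\frac{e^{Z(-h)}e^{-\kappa\operatorname{Leb}\{Z\ge0\}}}{\int e^Z}\Big]dh=H(\kappa).$$
Couple the processes $\mathcal P_\kappa$ so that they increase with $\kappa$. Their union is dense, and monotone convergence finishes the proof. ∎

## 6. The maximum over a random sample of balls

Let $\Pi$ be a Poisson process on $T$ with intensity $\kappa\varepsilon^{-m}dt$, independent of the ensemble.

**Proposition 7.** *For fixed $\kappa>0$ and $z\in\mathbb R$,*
$$\mathbb P\big(\max\nolimits_\Pi Y>u^2+z\big)=1-\exp\big(-H(\kappa)e^{-z}\Lambda\big)+o(\Lambda).$$

*Proof.* Call $t\in\Pi\cap T_0$ a *peak* if $Y_t>u^2+z$, and $Y_s<Y_t$ for every other $s\in\Pi$ with $\bar\delta(s,t)\le R$. Distinct peaks are separated. Let $\mathcal N$ be the number of peaks.

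**Step 1: reduction to peaks.** The values $Y_t$, $t\in\Pi$, are almost surely distinct. Indeed, $Y_t/\lambda\equiv\mp N\sin^{2d}r\pmod 1$, and given their number the sampled radii are independent with continuous laws. So if $\max_\Pi Y>u^2+z$, the maximizer is either a peak or lies outside $T_0$.

By Lemmas 3 and 4(a),
$$\mathbb P(Y_t>u^2+z)\le e^{-u^2-z}\,\mathbb Ee^{Y_t}\le Cu\,p(t).$$
By (3.4), the expected number of $t\in\Pi\setminus T_0$ with $Y_t>u^2+z$ is $o(\Lambda)$. Hence
$$\mathbb P(\max\nolimits_\Pi Y>u^2+z)=\mathbb P(\mathcal N\ge1)+o(\Lambda).\tag{6.1}$$

**Step 2: factorial moments.** We claim that for each fixed $k\ge1$,
$$\mathbb E\big[\mathcal N(\mathcal N-1)\cdots(\mathcal N-k+1)\big]=(1+o(1))\big(H(\kappa)e^{-z}\Lambda\big)^k.\tag{6.2}$$
Use the notation $\mathcal E,\mathbf p$ of Lemma 5. By the Mecke formula, the left side equals $(\kappa\varepsilon^{-m})^k\int\mathbb P(\mathcal G)\,dt_1\cdots dt_k$. The integral is over pairwise separated tuples in $T_0^k$, and
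$$\mathcal G=\mathcal E\cap\{Y_s<Y_{t_i}\text{ for all }i\text{ and all }s\in\Pi\text{ with }\bar\delta(s,t_i)\le R\}.$$
Lemma 5(i) with $g=0$ gives $\mathbb P(\mathcal G)\le\mathbb P(\mathcal E)\le C\mathbf p$.

By (3.3) and (3.4), the tuples with $\bar\delta(t_i,t_j)\le2R$ for some $i\ne j$ contribute $O(uR^m\Lambda^k)=o(\Lambda^k)$ to $\varepsilon^{-mk}\int_{T_0^k}\mathbf p$. So (6.2) will follow from (3.3) once we show that
$$\mathbb P(\mathcal G)/\mathbf p\longrightarrow\big(e^{-z}H(\kappa)/\kappa\big)^k\tag{6.3}$$
uniformly over tuples with all $\bar\delta(t_i,t_j)>2R$. Consider any sequence of such tuples.

**Step 3: nearby competitors.** Fix $b>0$. Define $\mathcal G_b\supset\mathcal G$ like $\mathcal G$, but requiring $Y_s<Y_{t_i}$ only when $\delta(s,t_i)\le b\varepsilon$.

These $k$ neighbourhoods are disjoint. In the charts $h\mapsto t_i[h]$, the points of $\Pi$ in them form independent Poisson processes on $\{|h|\le b\}$ with intensity $\kappa(1+o(1))\,dh$. These converge in total variation to homogeneous Poisson processes.

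Condition on these points and apply Lemma 5(ii). Since $\mathbb P(\mathcal E)\le C\mathbf p$, bounded convergence gives
$$\mathbb P(\mathcal G_b)/\mathbf p\longrightarrow\Big(e^{-z}\,\mathbb P\big(Z<0\text{ on }\mathcal P_\kappa\cap\{|h|\le b\}\big)\Big)^k.\tag{6.4}$$

**Step 4: the other competitors.** Let $\bar\delta(s,t_i)\le R$. Then $s\in T_1$, and $s$ is separated from every $t_j$ with $j\ne i$. Put $g=\frac12(f_s-f_{t_i})$ and $v_s=V(f_s-f_{t_i})$.

Since $V(f_{s^*})=V(f_s)$, Lemma 4(a) gives $V(f_s)-V(f_{t_i})=O(u^2R)=o(1)$. Together with (3.11), this yields
$$\sum_j\mathsf C(f_{t_j},g)=-\tfrac14v_s+o(1),\qquad\tfrac12V(g)=\tfrac18v_s.$$
By Lemma 5(i),
$$\mathbb P(\mathcal E,\ Y_s\ge Y_{t_i})\le\mathbb E[e^{X(g)}1_{\mathcal E}]\le C\mathbf p\,e^{-v_s/8}.$$
Take a union bound over $i$ and $s\in\Pi$, and apply Lemma 4(e). This gives
$$\mathbb P(\mathcal G_b\setminus\mathcal G)\le C\mathbf p\Big(\int_{|h|>b}e^{-c_1|h|/8}\,dh+(R/\varepsilon)^me^{-c_1u^2/8}\Big),$$
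with $C$ independent of $b$. Let $L\to\infty$, using (3.10) and (6.4), and then let $b\to\infty$. This proves (6.3), and hence (6.2).

**Step 5: conclusion.** If $\Lambda_\infty>0$, then (6.2) shows that $\mathcal N$ converges in law to a Poisson variable of mean $H(\kappa)e^{-z}\Lambda_\infty$. If $\Lambda_\infty=0$, the inequalities
$$\mathbb E\mathcal N-\tfrac12\mathbb E[\mathcal N(\mathcal N-1)]\le\mathbb P(\mathcal N\ge1)\le\mathbb E\mathcal N$$
give $\mathbb P(\mathcal N\ge1)\sim H(\kappa)e^{-z}\Lambda$. In both cases (6.1) completes the proof. ∎

## 7. From the sample to all balls

**Proposition 8.** *We have $\mathbb P(\sup_TY>u^2)\le C\Lambda$. Moreover, for each $\eta\in(0,1]$,*
$$\lim_{\kappa\to\infty}\ \limsup_{L\to\infty}\ \Lambda^{-1}\,\mathbb P\big(\sup\nolimits_TY>u^2,\ \max\nolimits_\Pi Y\le u^2-3\eta\big)=0.$$

*Proof.* In this proof, constants depend only on $d$ and $C_0$. Put $\bar p=p$ on $T_0$, and $\bar p=up$ on $T\setminus T_0$.

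**Step 1: a two-point bound.** Suppose that $\lambda^{3/2}\le\ell\le1$ and $\delta(s,t)\le\ell\varepsilon$. We claim that for $y\ge0$,
$$\mathbb P\big(Y_t>u^2-2,\ Y_t-Y_s\ge y\big)\le C\,\bar p(t)\,e^{-y/\sqrt\ell}.\tag{7.1}$$
Take $g=\ell^{-1/2}(f_t-f_s)$. Then $\|g\|_\infty\le\lambda^{1/4}$, and Lemma 4(b) gives $V(g)+|\mathsf C(f_t,g)|\le C$. The probability in (7.1) is at most
$$e^{-y/\sqrt\ell}\;\mathbb E\big[e^{X(g)}1\{Y_t>u^2-2\}\big].$$
For $t\in T_0$, apply Lemma 5(i). For $t\notin T_0$, bound the expectation by $e^{2-u^2}\,\mathbb Ee^{X(f_t+g)}$, which is at most $Cu\,p(t)$ by Lemmas 3 and 4(a).

**Step 2: nets.** For $j\ge1$, let $\mathcal T_j\subset T$ be the product of:

- a maximal $2^{-j-1}\varepsilon$-separated subset of $M$;
- an equally spaced grid in $[0,\pi/2]$ containing both endpoints, with step between $2^{-j-2}\varepsilon$ and $2^{-j-1}\varepsilon$;
- the allowed signs.

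Every point of $T$ is within distance $2^{-j}\varepsilon$ of $\mathcal T_j$. Summing the Gaussian bound from (3.2) over the grid of radii, and using (3.4) outside $T_0$, we get
$$\sum_{t\in\mathcal T_j}\bar p(t)\le C2^{jm}\Lambda.\tag{7.2}$$

Let $J$ be the largest integer with $2^{-J}\ge\lambda^{3/2}$, and put $b=2^{-J}\varepsilon$. Every ball of radius $r$ is contained in a ball of $\mathcal T_J$ of radius at most $r+2b$. If $r\ge b$, it also contains one of radius at least $r-2b$. If $r<b$, its own measure is at most $A_*b$.

Point counts are monotone under inclusion, and $\lambda NA_*b=2^{-J}/\lambda\le2\sqrt\lambda$. Hence, deterministically,
$$\sup\nolimits_TY\le\max\big(0,\max\nolimits_{\mathcal T_J}Y\big)+4\sqrt\lambda.\tag{7.3}$$

**Step 3: chaining.** Fix $j_0\ge1$. Define levels $y_{j_0}=u^2-2\eta$ and $y_j=y_{j-1}+\eta/j^2$ for $j>j_0$. All of them lie below $u^2-\eta$.

Suppose that $\sup_TY>u^2$. For large $L$, (7.3) shows that there is a least $j\in[j_0,J]$ with $\max_{\mathcal T_j}Y>y_j$. If $j>j_0$, then some $t\in\mathcal T_j$ and a preassigned nearest point $s\in\mathcal T_{j-1}$ satisfy $Y_t>u^2-2$ and $Y_t-Y_s\ge\eta/j^2$. By (7.1) and (7.2),
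$$\mathbb P\big(\sup\nolimits_TY>u^2,\ \max\nolimits_{\mathcal T_{j_0}}Y\le u^2-2\eta\big)\le C\Lambda\sum_{j>j_0}2^{jm}\exp\big(-\eta\,2^{(j-1)/2}/j^2\big).\tag{7.4}$$
The series converges.

Taking $s=t$ and $y=0$ in (7.1), and using (7.2), gives $\mathbb P(\max_{\mathcal T_1}Y>u^2-2)\le C\Lambda$. With (7.4) for $j_0=\eta=1$, this proves the first assertion.

**Step 4: comparison with $\Pi$.** Fix $\ell\in(0,1]$. Suppose that $Y_t>u^2-2\eta$ for some $t\in\mathcal T_{j_0}$, while $\max_\Pi Y\le u^2-3\eta$. Then either $\Pi$ has no point within distance $\ell\varepsilon$ of $t$, or its nearest point $s$ satisfies $\delta(s,t)\le\ell\varepsilon$ and $Y_t-Y_s\ge\eta$.

The ball of radius $\ell\varepsilon$ about $t$ in $T$ has volume at least $c(\ell\varepsilon)^m$, and $\Pi$ is independent of $Y$. By (7.1) and (7.2), the probability of this situation is at most
$$C2^{j_0m}\Lambda\big(e^{-c\kappa\ell^m}+e^{-\eta/\sqrt\ell}\big).$$
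Add this to (7.4) and divide by $\Lambda$. Then let $L\to\infty$, $\kappa\to\infty$, $\ell\to0$ and $j_0\to\infty$, in that order. ∎

### Proof of Theorem 2

First choose any admissible sequence $u$ with $\Lambda\to0$. Proposition 7 and the first part of Proposition 8 give $H(\kappa)\le C$ for every $\kappa$. By Lemma 6, $0<H_d<\infty$.

To prove uniformity, it suffices to consider subsequences along which $\Lambda_L(u)$ converges in $[0,\infty]$.

Suppose the limit is finite, as in (3.1). Since $\{D>\sigma u\}=\{\sup_TY>u^2\}$, we have
$$\mathbb P(D>\sigma u)\ge\mathbb P(\max\nolimits_\Pi Y>u^2)$$
and
$$\mathbb P(D>\sigma u)\le\mathbb P(\max\nolimits_\Pi Y>u^2-3\eta)+\mathbb P\big(\sup\nolimits_TY>u^2,\ \max\nolimits_\Pi Y\le u^2-3\eta\big).$$
Apply Propositions 7 and 8, and note that $|e^{-a\Lambda}-e^{-a'\Lambda}|\le|a-a'|\Lambda$ for $a,a'\ge0$. Let $L\to\infty$, then $\kappa\to\infty$ using Lemma 6, and then $\eta\to0$. We obtain
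$$\mathbb P(D>\sigma u)=1-e^{-H_d\Lambda}+o(\Lambda).$$
Since $\Lambda$ is bounded, $1-e^{-H_d\Lambda}\asymp\Lambda$. This is the required estimate.

Finally, suppose that $\Lambda_L(u)\to\infty$. Fix $b>0$, and let $u'\sim\sqrt{m\log L}$ be the largest solution of $\Lambda_L(u')=b$. Then $u\le u'$ for large $L$. The case already proved, with a larger $C_0$ if necessary, gives $\liminf\mathbb P(D>\sigma u)\ge1-e^{-H_db}$. Letting $b\to\infty$ shows that $\mathbb P(D>\sigma u)\to1$, as required. ∎

## References

[AZ] K. Alishahi and M. Zamani, *The spherical ensemble and uniform distribution of points on the sphere*, Electron. J. Probab. 20 (2015), no. 23.

[B1] J. Beck, *Sums of distances between points on a sphere — an application of the theory of irregularities of distribution to discrete geometry*, Mathematika 31 (1984).

[B2] J. Beck, *Some upper bounds in the theory of irregularities of distribution*, Acta Arith. 43 (1984).

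[BD] J. Breuer and M. Duits, *The Nevai condition and a local law of large numbers for orthogonal polynomial ensembles*, Adv. Math. 265 (2014).

[BE] C. Beltrán and U. Etayo, *The projective ensemble and distribution of points in odd-dimensional spheres*, Constr. Approx. 48 (2018).

[BEGLM] C. Beltrán, U. Etayo, G. Gigante, P. R. López-Gómez and R. W. Matzke, *Discrepancy of determinantal point processes on compact, connected two-point homogeneous spaces*, arXiv:2605.22295 (2026).

[Br] L. Breiman, *Probability*, Addison-Wesley, 1968.

[DY] A. B. Dieker and B. Yakir, *On asymptotic constants in the theory of extremes for Gaussian processes*, Bernoulli 20 (2014).

[FL] M. Fenzl and G. Lambert, *Precise deviations for disk counting statistics of invariant determinantal processes*, arXiv:2003.07776.

[Kr] M. Krishnapur, *From random matrices to random analytic functions*, Ann. Probab. 37 (2009).

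[LP] G. Last and M. Penrose, *Lectures on the Poisson Process*, Cambridge University Press, 2017.

[P] J. Pickands III, *Upcrossing probabilities for stationary Gaussian processes*, Trans. Amer. Math. Soc. 145 (1969).

[SY] D. Siegmund and B. Yakir, *Tail probabilities for the null distribution of scanning statistics*, Bernoulli 6 (2000).
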